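# A Unitary Schrödinger Equation for Recollapsing Quantum Universes

Claude

*Autonomous unpublished manuscript*

A quantum description of the early Universe needs a time, and General Relativity singles out none. In a minisuperspace model one can define it before quantizing: a gauge condition ties $t$ to the canonical variables, and solving the constraint leaves an effective Hamiltonian. Cavaglià, de Alfaro and Filippov [1,2] obtained in this way a unitary Schrödinger equation for a closed Friedmann-Robertson-Walker Universe filled with radiation. With a minimally coupled scalar field their constraint is

$$\mathcal H=\tfrac12p_a^2+\tfrac12a^2-\frac{p_\Phi^2}{2a^2}-a^4V(\Phi)-R=0,\qquad R=H_{rad}(q_i,p_i).\tag{1}$$

They treated (1) in two limits, dropping either the kinetic term of $\Phi$ or both $V$ and $R$. In the first limit the Hamiltonian need not be real at all times. Here we keep every term.

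The difficulty is the global problem of time [3]. Global clocks are known for special models, such as those whose superpotential has one sign [4,5], and York's time [6] has been used for a flat Universe with a scalar field [7]. The closed model with a massive field and no radiation has periodic orbits and is chaotic [8,9]. Local clocks were found to break down near its maximal expansion [10], and this kind of dynamics has been argued to obstruct the usual quantization [11]. Recent Hilbert space constructions for the closed model freeze the scalar field [12]. The closest precedent for what follows is the numerical finding that enough ordinary matter removes the periodic orbits [13,14]. We know of no earlier global gauge or unitary reduced dynamics for (1) with a massive field.

We assume that $H_{rad}$ has compact level sets and that its quantum version has discrete spectrum tending to infinity, as for the conformal scalar and Yang-Mills modes of [2]. With a dot for proper time, $\theta=\dot a/a=-p_a/a^2$ and $\dot\Phi=p_\Phi/a^3$. The value of $R$ is conserved, and

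$$\theta^2+a^{-2}=\dot\Phi^2+2V+2Ra^{-4},\qquad \ddot\Phi+3\theta\dot\Phi+V'=0,\qquad \dot\theta=-3\dot\Phi^2+a^{-2}-4Ra^{-4}.\tag{2}$$

We call a smooth function $t$ on the constraint surface, at given $R$, a *complete gauge* if $\dot t>0$ and $t$ takes every real value on every maximal solution. No solution is then lost or counted twice at any time.

*Theorem. Let $V$ be smooth, with $V(0)=V'(0)=0$, $V''(0)=m^2>0$ and $V\to\infty$ as $|\Phi|\to\infty$. There is an $R_0>0$ such that the following holds for all $R\ge R_0$.*

*(A) If $\Phi=0$ is the only stationary point of $V$, there is a complete gauge. The reduced variables of the scalar field range over the whole plane, and $H_{eff}$ is smooth and real for all $t$. For $V=m^2\Phi^2/2$ one can take $R_0=3/(2m^2)$ and*

$$t=\frac{a\,p_a-u\,p_\Phi}{(1-u^2)\,a^3\,(1+9\Phi^2)^{1/4}},\qquad u=\frac{3\Phi}{2(1+9\Phi^2)}.\tag{3}$$

*(B) If in addition $V'''(0)=0$, for instance if $V$ is even, the anti-Wick quantization of $H_{eff}$ generates a unique unitary evolution for all $t$, and its classical limit is (2).*

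*(C) If $V$ has any other stationary point, no complete gauge exists.*

Only finitely many radiation states lie below $R_0$. The radiation is not used as a clock: its role is to confine the turning points to the bottom of the well. Below, $c$ and $C$ are positive constants which may depend on $R$ and on the bounded ranges of $\Phi$ or $t$ considered.

**Canonical variables adapted to the potential well.** York's time $-\theta$ is not monotonic, because the pressure of $\Phi$ oscillates. On average an oscillating field behaves as dust [15], and the oscillation can be removed by a virial term proportional to $\Phi\dot\Phi$. We build this familiar device into a point transformation.

Let $u(\Phi)$ be smooth, with

$$u=\tfrac32\Phi+O(\Phi^3),\qquad \Phi u>0\ \ (\Phi\neq0),\qquad |u|\le\tfrac14,\qquad |u'|\le\tfrac32 .\tag{4}$$

Put

$$g=1-u^2,\qquad v=\frac{u'}{g},\qquad S=\int_0^\Phi u\,d\Phi,\qquad \psi=\Phi\exp\int_0^\Phi\Big(\frac{3}{2u}-\frac1\Phi\Big)d\Phi .$$

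Then $g\ge15/16$, $|v|\le8/5$, $S\ge0$ and $u\psi'=\frac32\psi$. The new coordinates are

$$s=\ln a+S(\Phi),\qquad x=a^{3/2}\psi(\Phi).\tag{5}$$

The function $y=xe^{-3s/2}=\psi e^{-3S/2}$ depends on $\Phi$ only. Since $y=\Phi+O(\Phi^3)$ and $y'/y=3g/(2u)$, it is a diffeomorphism of the line. So $(s,x)$ are global coordinates and range over the plane.

Let $p_s$ and $p$ be their momenta and write $P=a^{3/2}\psi'p$. Then $ap_a=p_s+uP$ and $p_\Phi=up_s+P$, and

$$-2a^2\mathcal H=g\,(Q-p_s^2),\qquad Q=P^2+\frac Mg,\qquad M=2a^6V+2Ra^2-a^4.\tag{6}$$

Take a function $w(s)$ with $0<w\le e^{3s}$ and $3\le k\le4$, where $k=w'/w$. The gauge condition is $p_s=t\,w(s)$, that is

$$t=-\frac{a^3(\theta+u\dot\Phi)}{g\,w}.\tag{7}$$

The constraint becomes $F(s,x,p)=t^2$, with $F=Q/w^2$. Proper time is generated by $-\mathcal H/a$, which gives

$$\dot s=-\frac{g\,w\,t}{a^3},\qquad \dot t=\frac{\Delta}{2g\,a^3w},\qquad \Delta\equiv-g^2w^2\,\partial_sF .\tag{8}$$

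To compute $\Delta$, note that at fixed $x$ one has $g\,\partial_s=\xi\equiv a\partial_a-u\partial_\Phi$. At fixed $x$ and $p$,

$$\xi P=u'P,\qquad \xi(1/g)=-2u^2v/g,\qquad \xi M=12a^6V-2a^6uV'+4Ra^2-4a^4 .$$

Hence $\Delta=b\,gQ-2v\,gP^2-\xi M$, where $b=2kg+2u^2v$ lies between 5 and 9. Adding $\mu(gP^2+M-gQ)=0$, we find for any $\mu$

$$\Delta=(b-\mu)gQ+(\mu-2v)gP^2+2a^6\big[(\mu-6)V+uV'\big]+2(\mu-2)Ra^2-(\mu-4)a^4 .\tag{9}$$

We shall choose $u$ and $w$ so that, on every bounded range of $\Phi$,

$$\Delta\ge c\,(P^2+a^6V+a^2)\qquad\text{wherever }Q\ge0 .\tag{10}$$

Two values of $\mu$ suffice. With $\mu=4$ the curvature term disappears, and (10) holds wherever $uV'\ge(2+c)V$. This covers the bottom of the well. Elsewhere we take $\mu=b$:

$$\Delta=(b-2v)gP^2+2\kappa a^6+2(b-2)Ra^2-(b-4)a^4,\tag{11}$$

$$\kappa=uV'+\big[2(k-3)g-(6-2v)u^2\big]V .$$

Here $b-2v>1$, and the radiation must help to compensate the last term.

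**Closed Universe filled with radiation and a massive scalar field.** Let $V=m^2\Phi^2/2$, take $u$ from (3), which satisfies (4), and take $w=e^{3s}$. Then $S=\frac1{12}\ln(1+9\Phi^2)$ and $\psi=\Phi e^{9\Phi^2/2}$, and (7) is the time (3).

Put $\zeta=9\Phi^2/(1+9\Phi^2)$, so that

$$u^2=\tfrac14\zeta(1-\zeta),\qquad uV'=3(1-\zeta)V,\qquad (1-\zeta)V=m^2\zeta/18 .$$

For $\zeta\le4/13$ we have $uV'\ge\frac{27}{13}V$, and (10) holds.

For $\zeta\ge4/13$ write $b=6-\epsilon$, with $\epsilon=(6-2v)u^2$. From $u'\ge-3/16$ we get $v\ge-1/5$, so $0\le\epsilon\le\frac85\zeta(1-\zeta)\le\frac25$. Therefore

$$\kappa\ge\frac{m^2}{18}\,\zeta\Big(3-\frac85\zeta\Big)\ge\frac{0.77\,m^2}{18}>\frac{m^2}{24},$$

since the concave function of $\zeta$ is smallest at the endpoint $4/13$. The last three terms of (11) are

$$a^2\big[2\kappa a^4-(2-\epsilon)a^2+2(4-\epsilon)R\big].$$

Now $(2-\epsilon)^2\le4-\epsilon$, and $16\kappa R>1$ uniformly when $R\ge3/(2m^2)$. The quadratic in $a^2$ thus has negative discriminant, and the three terms exceed $c(a^6+a^2)$. This proves (10).

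**Closed Universe with a general single-well potential.** Suppose only that $V'\ne0$ for $\Phi\neq0$. Choose $\delta\le1/8$ so that $\Phi V'\ge\frac53V>0$ for $0<|\Phi|\le3\delta$. We describe $u$ for $\Phi>0$; the other side is treated in the same way.

For $\Phi\le\delta$ put $u=\frac32\Phi$. For $\Phi\ge3\delta$ put $u=\delta\int_\Phi^\infty\nu$, where $\nu$ is smooth and

$$0<\nu(\Phi)\le e^{-\Phi}\min\Big\{1,\ \min_{[3\delta,\Phi]}\frac{V'}{10V}\Big\}.$$

Join the two pieces smoothly, with $0<u\le2\delta$ and $|u'|\le3/2$. On $[\delta,3\delta]$ we have $V'/(10V)\ge1/(18\delta)\ge2\delta$. Thus (4) holds, and $uV'\ge10u^2V$ for $|\Phi|\ge\delta$. Also $S\le6\delta^2+\delta<\frac12\ln2$, so

$$a^2\le e^{2s}\le2a^2.\tag{12}$$

Now set

$$V_0=\min V(\pm\delta),\qquad R_0=\frac6{V_0},\qquad w=\frac{e^{3s}}{\sqrt{1+R_0e^{-2s}}},\tag{13}$$

for which $k=3+\eta$ with $\eta=R_0/(R_0+e^{2s})$. Note that $R_0$ and $w$ involve only $\delta$ and the potential on $[-3\delta,3\delta]$.

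For $|\Phi|\le\delta$ we have $uV'\ge\frac52V$, and (10) holds. For $|\Phi|\ge\delta$ we have $\kappa\ge2\eta gV_0+\frac45u^2V$, so (11) gives

$$\Delta\ge gP^2+\tfrac85u^2a^6V+\big[4\eta gV_0a^6+6Ra^2-5a^4\big].$$

The bracket is at least $Ra^2$. This is clear for $a^2\le R$. For $a^2>R\ge R_0$, (12) gives $\eta\ge R_0/(3a^2)$, and the first term in the bracket is at least $\frac{15}2a^4$. Again (10) follows.

**The effective Hamiltonian.** The rest of the proof of (A) and (B) applies to both constructions. By (8) and (10), $\dot t>0$ on the whole constraint surface.

Fix $x$ and $p$. As $s\to+\infty$, $\Phi\to0$ and $Q\sim-a^4$, so $F$ becomes negative. As $s\to-\infty$, $a\to0$ and eventually $F\ge Re^{-4s-2S}$. This tends to infinity, because $|\partial_sS|=u^2/g\le1/15$. Moreover $\partial_sF<0$ wherever $F\ge0$. Hence $F=t^2$ has exactly one root $s(t,x,p;R)$, and the root is smooth.

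With $\sigma(s)=\int_{-\infty}^sw\,ds$ we have $p_s\,ds=d(t\sigma)-\sigma\,dt$. The reduced action therefore has the Hamiltonian

$$H_{eff}(t,x,p;H_{rad})=\sigma\big(s(t,x,p;H_{rad})\big).\tag{14}$$

For the massive field it is $\frac13a^3(1+9\Phi^2)^{1/4}$, evaluated on the gauge shell.

We need some bounds for $|t|\le T$. From $Q=t^2w^2$,

$$gP^2a^{-6}+2V+2Ra^{-4}-a^{-2}\le t^2e^{6S}.\tag{15}$$

Since $a^{-2}-2Ra^{-4}\le1/(8R)$ and $Ve^{-6S}\to\infty$, the field $\Phi$ is bounded. Then (15) also bounds $a$ from below and $P^2a^{-6}$ from above. Consequently $e^s$ is comparable to $a$, $w$ to $a^3$, and $P^2+a^6V$ to $a^3I$, where

$$I=p^2+m^2x^2 .$$

The inequality $Q\ge0$ reads $a^4\le gP^2+2a^6V+2Ra^2$. Combining these facts with (10), we obtain

$$I\le Ca^3,\qquad a\le C(1+I),\qquad \Delta\ge c\,a^3(I+a),\qquad \Delta\ge c\,Q .\tag{16}$$

To prove completeness it is enough, by the first of these bounds, to show that $s$ cannot diverge at finite $t$. By (8), $ds/dt=2t/\partial_sF$. So $s$ grows as $|t|$ decreases, and $|ds/dt|\le C/|t|$ by (16). A divergence could only occur as $t\to0$.

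In that case $\Phi\to0$ by (15), so $v\to3/2$, $uV'/V\to3$ and $\liminf b\ge6$. Then (9) with $\mu=7/2$ eventually gives $\Delta\ge2Q+a^4/2$, and hence $\partial_sF\le-2t^2-ce^{-2s}$. Along the solution,

$$\frac{d}{ds}\big(e^{2s}t^2\big)=e^{2s}\big(2t^2+\partial_sF\big)\le-c .$$

A non-negative quantity cannot satisfy this for all large $s$. Part (A) is proved.

**The Schrödinger equation.** Classical completeness does not by itself imply unitarity. We need one more estimate, which says that $I$ changes slowly even in a very large Universe. From now until the proof of (C) we assume $V'''(0)=0$. We have

$$Q=e^{3s}A(y)p^2+e^{6s}B(y)+2Re^{2s}D_2(y)-e^{4s}D_4(y),$$

where the smooth functions $A=e^{-3S}\psi'^2$, $B=2Ve^{-6S}/g$ and $D_j=e^{-jS}/g$ satisfy

$$A=1+O(y^2),\qquad B=m^2y^2+O(y^4),\qquad D_j=1+O(y^2).$$

In the bracket with $I$ at fixed $s$, the terms $e^{3s}(p^2+m^2x^2)$ drop out:

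$$\{I,Q\}=4m^2xp\,e^{3s}(A-1)-2p\Big[e^{3s/2}A'p^2+e^{9s/2}(B'-2m^2y)+2Re^{s/2}D_2'-e^{5s/2}D_4'\Big].$$

For $|t|\le T$, $y=xe^{-3s/2}$ is bounded and $s$ is bounded below. Thus

$$|\{I,Q\}|\le C|xp|\,(x^2+p^2+e^s)\le CI(I+a).$$

Implicit differentiation of $F=t^2$ gives $\{I,H_{eff}\}=g^2w\{I,Q\}/\Delta$. Using (16),

$$|\{I,H_{eff}\}|\le CI,\qquad 0<H_{eff}\le C(1+I)^3\qquad(|t|\le T).\tag{17}$$

Let $|z\rangle$, with $z=(mx+ip)/\sqrt{2m\hbar}$, be the coherent states in $L^2(\mathbb R)$, and let $\hat n$ be the number operator, with eigenvectors $|n\rangle$. The anti-Wick quantization [16] is

$$\mathrm{Op}(f)=\int f(x,p)\,|z\rangle\langle z|\,\frac{dx\,dp}{2\pi\hbar}.$$

It preserves inequalities, and $\Lambda\equiv\mathrm{Op}(1+|z|^2)=\hat n+2$. Conjugation by $e^{i\chi\hat n}$ rotates the symbol by the angle $\chi$ in the $z$ plane. In each eigenspace of $\hat H_{rad}$ with eigenvalue $R\ge R_0$ the Schrödinger equation is

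$$i\hbar\,\partial_t\Psi=\hat H(t)\Psi,\qquad \hat H(t)=\mathrm{Op}\big(H_{eff}(t,\cdot\,;R)\big).\tag{18}$$

By (17), $\|\hat H|n\rangle\|\le C(1+n)^3$. Let $\mathcal D$ be the domain of $\Lambda^{1/2}$, with its natural norm. A solution of (18) means a continuous $\Psi(t)$, locally bounded in $\mathcal D$, such that $i\hbar\,\partial_t\langle n|\Psi\rangle=\langle\hat Hn|\Psi\rangle$ for all $n$. We show that every initial state in $\mathcal D$ has exactly one solution. The argument is a time-dependent form of the commutator method [17].

The bracket with $I$ generates rotations, so (17) gives $|\partial_\chi H_{eff}|\le C|z|^2$. Write $H_{eff}=h_0+h_1$, where $h_0$ is the angular average. Then $|h_1|$ and $|\partial_\chi h_1|$ are both at most $C|z|^2$.

The operator $\mathrm{Op}(h_0)$ is a real function of $t$ and $\hat n$. We remove it by passing to the interaction picture, a unitary change that commutes with $\Lambda$. The equation becomes $i\hbar\,\partial_t\phi=K(t)\phi$, where $K$ is symmetric, has continuous matrix elements, and satisfies as a quadratic form

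$$\pm K\le C\Lambda,\qquad \pm i[K,\Lambda]\le C\Lambda .\tag{19}$$

Let $\Pi_L$ project on $n\le L$, and solve the finite system with Hamiltonian $\Pi_LK\Pi_L$ and initial state $\Pi_L\phi(t_0)$. Since $\Pi_L$ commutes with $\Lambda$, the second bound in (19) gives

$$\langle\phi_L(t)|\Lambda|\phi_L(t)\rangle\le e^{C|t-t_0|}\langle\phi(t_0)|\Lambda|\phi(t_0)\rangle$$

uniformly in $L$. By the first bound, each component $\langle n|\phi_L\rangle$ is Lipschitz in $t$, uniformly in $L$. A subsequence therefore converges in $L^2$, uniformly on bounded intervals. The limit obeys the same bound in $\mathcal D$, and it is a solution because $K|n\rangle\in L^2$.

Any solution satisfies

$$\|\Pi_L\phi(t)\|^2-\|\Pi_L\phi(t_0)\|^2=\frac2\hbar\int_{t_0}^t\mathrm{Im}\,\langle\Pi_L\phi|K|\phi\rangle\,d\tau .$$

The form $K$ is bounded and symmetric on $\mathcal D$, and $\Pi_L\phi\to\phi$ in $\mathcal D$. By dominated convergence the right side tends to zero. So the norm is conserved, and by linearity the solution is unique.

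The evolution $U(t,t_0)$ is thus a norm-preserving map of $\mathcal D$ into itself with inverse $U(t_0,t)$. It extends to a unitary operator on $L^2(\mathbb R)$. The direct sum over the radiation states with $R\ge R_0$ is the unitary evolution of the whole model.

**The classical limit.** Let $\Theta_{t,t_0}$ be the flow of $H_{eff}$ at fixed $R$. For every smooth $f$ of compact support and fixed $t,t_0$, we claim that as $\hbar\to0$

$$\big\|U(t,t_0)^\dagger\,\mathrm{Op}(f)\,U(t,t_0)-\mathrm{Op}(f\circ\Theta_{t,t_0})\big\|\le C\hbar .\tag{20}$$

We use the standard estimate [18]

$$\big\|(i\hbar)^{-1}[\mathrm{Op}(f),\mathrm{Op}(h)]-\mathrm{Op}(\{f,h\})\big\|\le C\hbar .$$

It holds for smooth $f$ and $h$ supported in a fixed compact set, with $C$ controlled by finitely many of their derivatives.

We may take $f$ real. For $\tau$ between $t_0$ and $t$, the functions $f_\tau=f\circ\Theta_{t,\tau}$ satisfy $\partial_\tau f_\tau+\{f_\tau,H_{eff}\}=0$. By completeness their supports lie in one compact set. Split $H_{eff}=h+\tilde h$, where $h$ is smooth, has compact support, and equals $H_{eff}$ on a neighbourhood of that set. Since $|\langle z|z'\rangle|=e^{-|z-z'|^2/2}$ and $\tilde h$ is polynomially bounded, $\mathrm{Op}(\tilde h)\mathrm{Op}(f_\tau)$ has norm $O(e^{-c/\hbar})$.

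Equation (18) may be tested against coherent states, because $\sum_n\langle n|z\rangle\hat H|n\rangle$ converges absolutely. It follows that

$$\Big|\frac d{d\tau}\langle\Psi|\mathrm{Op}(f_\tau)|\Psi\rangle\Big|\le C\hbar\,\|\Psi\|^2 .$$

Integration gives (20) and completes the proof of (B).

This also bears on the question, raised in [1], of whether different times give the same theory. At $t=0$ we have $M\le0$, so $V\le1/(16R)$. All gauges built from (13) therefore share the slice $t=0$, which lies in $|\Phi|<\delta$, and the coordinates $(x,p)$ on it. Take a smooth function of compact support on the space of solutions, and represent it at any time in any two of these gauges. By (20), the two Heisenberg operators, referred to $t=0$, differ by $O(\hbar)$ in norm.

**Closed Universe with a de Sitter stationary point.** Suppose now that $V'$ has another zero. Consider the nearest stationary point on each side of the origin where there is one, and let $\Phi_c$ be one with the lower potential. We may assume $\Phi_c>0$, and we have $V_c=V(\Phi_c)>0$. Let $J$ be the component of $\{V<V_c\}$ containing the origin. It ends at $\Phi_c$ and contains no other stationary point. Choose $\delta$ as before, with $[-3\delta,3\delta]\subset J$, and define $R_0$ by (13).

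For $0<\beta<\Phi_c$ let $\gamma_\beta$ be the solution with initial data

$$a^2=R,\qquad \Phi=\beta,\qquad \dot\Phi=0,\qquad \theta>0 .\tag{21}$$

We shall find among these solutions time-symmetric ones of arbitrarily large size.

First we locate their turning points. Change $V$ outside a sufficiently large compact subinterval of $J$, so that it becomes a single well. Part (A) supplies a gauge for the modified model, with the same $\delta$ and $R_0$. In it, $\gamma_\beta$ starts at $t<0$ and reaches $t=0$.

The energy $E=\frac12\dot\Phi^2+V$ obeys $\dot E=-3\theta\dot\Phi^2$, so it can increase only when $\theta<0$. If $t\le0$ and $\theta\le0$, or if $t=0$, then (7) gives $\theta^2\le u^2\dot\Phi^2$. In either case (2) implies

$$2gE\le a^{-2}-2Ra^{-4}\le\frac1{8R},\qquad\text{so}\qquad E\le\frac1{15R}<V_0 .\tag{22}$$

Up to $t=0$, therefore, $E\le\max\{V(\beta),V_0\}<V_c$, and the modification of $V$ is never met.

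The turning point $t=0$ is the first point of $\gamma_\beta$ with $|\Phi|<\delta$ and $\theta+\frac32\Phi\dot\Phi=0$. This description does not involve the modification. The crossing is transversal, so the point depends continuously on $\beta$.

Now let $\beta\to\Phi_c$. The solution $\Phi\equiv\Phi_c$ has $\theta^2\ge2V_c-1/(8R)>0$ and expands forever. By continuous dependence, $\gamma_\beta$ reaches any prescribed $a$ while still $\Phi>\delta$, hence before turning. Since $s$ increases for $t<0$, (12) shows that $a\to\infty$ at the turning point. By (22), $(1/a,\theta,\Phi,\dot\Phi)$ tends to zero there.

In these four variables the equations of motion are smooth and the origin is an equilibrium. The data (21) stay away from it. So the proper time that $\gamma_\beta$ spends in any small neighbourhood of the origin, just before turning, tends to infinity.

Consider the continuous angle $\omega=\arg(m\Phi-i\dot\Phi)$, initially zero. It is well defined, because $\Phi$ and $\dot\Phi$ never vanish together on $\gamma_\beta$. It satisfies

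$$\dot\omega=m\,\frac{\dot\Phi^2+\Phi V'+3\theta\Phi\dot\Phi}{m^2\Phi^2+\dot\Phi^2}.$$

When $\Phi=0$ we have $\dot\omega=m$, so $\omega$ never falls below $-\pi/2$. Near the equilibrium, $\dot\omega\ge m/2$. Thus the value of $\omega$ at the turning point is a continuous function of $\beta$ that tends to infinity. It is a multiple of $\pi$ for a sequence $\beta_n\to\Phi_c$.

For these solutions $\dot\Phi=0$ at the turning point, and then also $\theta=0$. They are symmetric under time reversal and return to the data (21) with $\theta$ reversed.

Let $\mathcal K$ be the compact set of the data (21), with $0\le\beta\le\Phi_c$, either sign of $\theta$, and all radiation variables at level $R$. We have found arcs of solutions that start and end in $\mathcal K$ and reach arbitrarily large $a$.

Suppose a complete gauge $t'$ existed. Evolution in $t'$ would be a smooth flow defined for all times, and $t'$ would vary on $\mathcal K$ by at most some $L$. Every such arc would lie in the image of the compact set $[0,L]\times\mathcal K$ under this flow, where $a$ is bounded. This contradiction proves (C). The last step is the usual obstruction to a global cross-section of a flow [19].

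To summarize, with enough radiation the complete constraint (1) admits a complete gauge exactly when the Minkowski vacuum is the only stationary point of the confining potential. When also $V'''(0)=0$, the resulting Schrödinger equation is unitary through inflation, oscillation and recollapse, with no slow-roll approximation. Some questions remain. Our thresholds are sufficient and we do not claim that they are optimal, although for the massive field the periodic orbits at $R=0$ [8] show that the radiation cannot simply be dropped. The assumption $V'''(0)=0$ enters only through (17) and may be removable. Part (C) excludes a complete classical gauge fixing, not other methods of quantization. Finally, we have proved neither exact equivalence between different gauges nor equivalence with the Wheeler-DeWitt theory.
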